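\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\CM{{\mathcal M}}
\def\CT{{\mathcal T}}
\def\CG{{\mathcal G}}
\def\CF{{\mathcal F}}
\def\CC{{\mathcal C}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[The Poisson boundary of $\psi$-super Brownian motion]{The Poisson Boundary of $\psi$-super Brownian Motion and a Fatou Theorem for its Exit Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the Poisson boundary of $\psi$-super Brownian motion in a domain with its exit measure. Every bounded $X$-harmonic function is the expectation of a function of the exit measure, and the latter function is recovered as a limit from inside the domain, as in Fatou's theorem. We prove this in all bounded Lipschitz domains when $\psi$ has a quadratic part, in strictly star-shaped domains for stable branching, and in epigraphs for every $\psi$ satisfying the Keller--Osserman condition. It follows that conditioning on the exit measure produces extreme $X$-harmonic functions, and that Dynkin's Martin kernels converge to the density of the exit law. The main tool is a Harnack inequality which compares the process with a restart from its own exit measure, pushed slightly into the domain.
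\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The $\psi$-super Brownian motion, with branching mechanism
\begin{equation}\label{psi}
\psi(\lambda)=a_1\lambda+a_2\lambda^2+\int_0^\infty[e^{-\lambda r}-1+\lambda r]\,\pi(dr),
\end{equation}
attaches to each open set $O\subset\R^d$ an exit measure $X^O$. This records the mass as it first leaves $O$. If the initial measure is $\mu$ then $\P_\mu e^{-\la X^O,f\ra}=e^{-\la\mu,u\ra}$, where
\begin{equation}\label{pde}
\tfrac12\Delta u=\psi(u)
\end{equation}
in $O$ and $u=f$ on $\partial O$. Fix a domain $D$, and let $\CM_c(D)$ be the set of finite measures with compact support in $D$. A measurable function $H:\CM_c(D)\to[0,\infty)$ is \emph{$X$-harmonic} if
\begin{equation}\label{mvp}
\P_\mu H(X^O)=H(\mu)\qquad\text{for all }O\Subset D,\ \mu\in\CM_c(O).
\end{equation}
Such functions describe the ways of conditioning the process on its behaviour near $\partial D$. They include $e^{-\la\mu,u\ra}$ for every solution $u\ge0$ of \eqref{pde}. Dynkin \cite{dy02}, \cite{dy04a} proposed the development of a boundary theory for them.

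Salisbury and Verzani \cite{sv1}, \cite{sv2} obtained $X$-harmonic functions for binary branching by conditioning $X^D$ to charge given points or sets. Athreya and Salisbury \cite{as} carried this over to general $\psi$, and showed how the conditioning on points blows up in the stable case. Dynkin \cite{dy06} and Salisbury and Sezer \cite{ss1}, \cite{ss2} conditioned on the whole exit measure. This leads to the densities $H^\nu(\mu)$ of the law of $X^D$, which are the natural candidate for a Poisson kernel. All these constructions start from $X^D$. For $H^\nu$ to be the Poisson kernel one needs a converse, saying that nothing else survives as the process approaches $\partial D$. This is not automatic. The exit measures from subdomains converge to $X^D$ only weakly, and information might be stored in their fine structure and lost in the limit.

Our aim is to prove this converse. Let $D$ be a bounded Lipschitz domain, let $a_2>0$, and let $\pi$ be arbitrary. Let $S_\eps\nu$ be the measure $\nu$ moved a distance of order $\eps$ into $D$ along a smooth vector field. We show that every bounded $X$-harmonic function has boundary values
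\begin{equation}\label{main}
F(X^D)=\lim_{\eps\to0}H(S_\eps X^D)\quad\text{in }L^1,\qquad\text{and that}\qquad H(\mu)=\P_\mu F(X^D).
\end{equation}
In particular the tail $\sigma$-field of the process at $\partial D$ is generated by $X^D$. The same holds for stable branching $\psi(\lambda)=c_\beta\lambda^{1+\beta}$ in strictly star-shaped domains, which include all bounded convex domains. It also holds above the graph of any continuous function, for every $\psi$ satisfying the Keller--Osserman condition. There is no restriction on the dimension (see Theorem \ref{fatou}). We deduce that almost every $H^\nu$ is extreme, and that the Martin kernels of \cite{dy06} converge to it (see Theorem \ref{extreme}). For any Keller--Osserman $\psi$, the representation in \eqref{main} can fail for at most countably many members of a continuously increasing family of bounded domains (see Theorem \ref{generic}). We do not settle whether it holds in \emph{every} Lipschitz domain when $a_2=0$. Nor do we classify the unbounded $X$-harmonic functions whose boundary values vanish.

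The proof rests on a Harnack inequality (Theorem \ref{harnack}), which says that restarting the process from $S_\eps X^D$ is not very different from letting it run. In the star-shaped and epigraph cases this comes from a symmetry. A Lipschitz domain has no symmetry, and we instead steer the backbone of the process by adding a drift. Roughly speaking, there are $r^{-2}$ backbone particles at distance $r$ from $\partial D$, and it costs entropy $\eps^2$ to steer each of them through that scale. Summing over dyadic $r\ge\eps$ gives a total which is bounded, though not small. Boundedness turns out to be enough.

For binary branching in a smooth domain, the extremality of almost every $H^\nu$ is the main assertion of a preprint of Sezer \cite{sezer}. This is the closest earlier work, and we do not use it. To our knowledge the limit in \eqref{main} is new even in that case, and no result of this kind was available for nonsmooth domains or for branching with jumps. Particular extreme functions were found by Verzani \cite{verzani}. Backbone decompositions go back to Evans and O'Connell \cite{eo}, and the versions we need are those of \cite{sv2}, \cite{as} and \cite{bkm}. The idea of proving a Harnack inequality by adding a drift and estimating its cost is due to Arnaudon, Thalmaier and Wang \cite{atw}; see also \cite{wang}. The cutoff in Lemma \ref{twoconf} is borrowed from Thalmaier and Wang \cite{tw}.

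\subsection{Layout of the paper}
Section \ref{prelim} collects facts about exit measures and backbones. In Section \ref{particles} we represent a bounded $X$-harmonic function as a harmonic function of the backbone, and prove an inequality for controlled particle systems. The main theorem is stated in Section \ref{statement} and reduced there to the Harnack inequality. That inequality is proved in Sections \ref{symmetric} and \ref{lipschitz}. Section \ref{conditioning} treats conditioning on the exit measure, and Section \ref{other} treats other domains.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Under $E_x$, $\xi$ is a Brownian motion started at $x$, and $\tau_O$ is its exit time from $O$. Set
\[
K_Of(x)=E_x[f(\xi_{\tau_O});\tau_O<\infty],\qquad G_Of(x)=E_x\int_0^{\tau_O}f(\xi_t)\,dt .
\]
Throughout, $D$ is a connected open set whose complement has an interior point, and $\ell(x)=\operatorname{dist}(x,D^c)$. We exhaust $D$ by bounded domains $D_k\Subset D_{k+1}$ and write $X^k=X^{D_k}$. Under $\P_\mu$ we only consider $k$ with $\mu\in\CM_c(D_k)$. Put
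\[
\CF_k=\sigma(X^j,j\le k),\qquad\CG_k=\sigma(X^j,j\ge k),\qquad\CT=\bigcap_k\CG_k .
\]
We write $|\mu|$ for total mass, $\Phi_*\mu$ for an image measure, and $\Pi_m$ for a Poisson random measure with intensity $m$. The set of finite counting measures on $D$, or \emph{configurations}, is denoted $\CC$.

\subsection{$\psi$ super-Brownian motion}
We assume that $a_1,a_2\ge0$, that $\int\min(r,r^2)\,\pi(dr)<\infty$, and that the Keller--Osserman condition
\begin{equation}\label{KO}
\int_1^\infty\Big(\int_0^\lambda\psi(s)\,ds\Big)^{-1/2}d\lambda<\infty
\end{equation}
holds. Condition \eqref{KO} is automatic if $a_2>0$ or if $\psi$ is stable. The following facts are standard; see \cite{dy02}, \cite{dy04b} and Section 2.3 of \cite{as}.

For bounded $f\ge0$ we have $\P_\mu e^{-\la X^O,f\ra}=e^{-\la\mu,V_Of\ra}$, where $u=V_Of$ is the unique nonnegative solution of
\begin{equation}\label{inteq}
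u+G_O\psi(u)=K_Of .
\end{equation}
It solves \eqref{pde} in $O$. If $O$ is a bounded Lipschitz domain and $f$ is continuous, then $u$ is continuous on $\bar O$ with boundary values $f$. Any solution $u\ge0$ of \eqref{pde} in $D$ satisfies $V_Ou=u$ for $O\Subset D$. Also $\P_\mu\la X^O,f\ra\le\la\mu,K_Of\ra$. The Markov property says that, given $(X^{O'})_{O'\subset O}$, the family $(X^{O''})_{O''\supset O}$ has law $\P_{X^O}$. Under $\P_\mu$, $X^O$ is the sum of the atoms of a Poisson random measure with intensity $\int\mu(dx)\,\N_x(X^O\in\cdot\,,X^O\ne0)$, where $\N_x$ is the excursion measure.

By \cite{keller}, \cite{osserman}, every solution $u\ge0$ of \eqref{pde} in $O$ satisfies
\begin{equation}\label{KObound}
u(x)\le\omega(\operatorname{dist}(x,O^c)),
\end{equation}
where $\omega$ is finite and decreasing, and $\omega(R)\to0$ as $R\to\infty$. If $a_2>0$ one can take $\omega(R)=CR^{-2}$. So the functions
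\[
w_k(x)=\N_x(X^k\ne0)=\lim_{\lambda\to\infty}V_{D_k}\lambda(x)
\]
are finite, and they decrease to the maximal solution $w$ of \eqref{pde} in $D$. Since $w\ge V_D1$, it is strictly positive. It is smooth, because $\psi$ is smooth on $(0,\infty)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Up to $\P_\mu$-null sets, $X^D$ is $\CT$-measurable.
\item[(b)] If $H$ is $X$-harmonic and $\mu'\in\CM_c(D)$, then $H(\mu'+\cdot)$ is $X$-harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\ge0$ be bounded. The conditional expectation of $e^{-\la X^D,f\ra}$ given $\CF_k$ is $e^{-\la X^k,V_Df\ra}$. So the squared $L^2$ distance between these variables is
\[
\P_\mu e^{-\la X^k,V_D(2f)\ra}-\P_\mu e^{-\la X^k,2V_Df\ra}\le\la\mu,K_{D_k}|V_D(2f)-2V_Df|\ra .
\]
By \eqref{inteq}, $|V_D(2f)-2V_Df|$ is at most a bounded potential $G_Dg$, and $K_{D_k}G_Dg\to0$. Thus $e^{-\la X^D,f\ra}$ is an $L^2$ limit of functions of $X^k$.

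(b) Let $\mu\in\CM_c(O)$, and choose $O'\Subset D$ containing $\bar O$ and the support of $\mu'$. By the branching and Markov properties, both $\P_\mu H(\mu'+X^O)$ and $H(\mu'+\mu)$ equal $\P_{\mu'+\mu}H(X^{O'})$.
\end{proof}

\subsection{Backbones}
For $j\ge2$ and $\lambda>0$ set
\[
q_j(\lambda)=\frac{(-1)^j\psi^{(j)}(\lambda)\lambda^{j-1}}{j!}
=a_2\lambda1_{\{j=2\}}+\frac1\lambda\int_0^\infty e^{-r\lambda}\frac{(r\lambda)^j}{j!}\,\pi(dr).
\]
Taylor's formula gives, for $0\le p\le1$,
\begin{equation}\label{qgen}
\lambda\sum_jq_j(\lambda)p^j=\psi(\lambda-\lambda p)-\psi(\lambda)+\lambda p\,\psi'(\lambda).
\end{equation}
Hence $\sum q_j=\psi'(\lambda)-\psi(\lambda)/\lambda$ and $\sum(j-1)q_j=\psi(\lambda)/\lambda-a_1$. From the definition, $\sum|q_j'|$ is locally bounded on $(0,\infty)$.

Let $O$ be a bounded Lipschitz domain, and let $u$ be a solution of \eqref{pde} in $O$ which is continuous and strictly positive on $\bar O$. The \emph{$u$-backbone in $O$} is the following branching diffusion. Each particle moves with generator $\frac12\Delta+\nabla\log u\cdot\nabla$. That is, up to time $\tau_O$ its law has density
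\[
\frac{u(\xi_t)}{u(\xi_0)}\exp\Big(-\int_0^t\frac{\psi(u)}{u}(\xi_s)\,ds\Big)
\]
with respect to Brownian motion. At rate $q_j(u(\xi_t))$ it is replaced by $j$ particles, and it is frozen on reaching $\partial O$. Let $\Gamma^O$ be the configuration of frozen particles.

Multiply the above density by the mean growth $\exp\int_0^t(\psi(u)/u-a_1)\,ds$. This gives the usual many-to-one formula, which we use in the following form. Start from one particle at $x$, and stop each line of descent at a stopping time $T\le\tau_O$ of its own path. Then for any nonnegative progressive path functional $Y$,
\begin{equation}\label{mto}
\begin{aligned}
\E\sum_{\text{stopped}}Y_T&\le\frac{E_x[u(\xi_T)Y_T]}{u(x)},\\
\E\int_0^\infty\sum_{\text{not yet stopped}}Y_t\,dt&\le\frac{1}{u(x)}E_x\int_0^Tu(\xi_t)Y_t\,dt .
\end{aligned}
\end{equation}
In particular only finitely many particles are ever born.

\begin{lemma}\label{poissonization}
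Let $\mu\in\CM_c(O)$. If the $u$-backbone starts from $\Pi_{u\mu}$, then $\Gamma^O$ has the law of $\Pi_{uX^O}$ under $\P_\mu$.
\end{lemma}

\begin{proof}
This is known (see \cite{sv2}, \cite{bkm}), and the proof is short. Let $0\le f\le1$, and let $p(x)$ be the mean of $\prod_{z\in\Gamma^O}(1-f(z))$ for one initial particle at $x$. Conditioning on the first branch gives
\begin{equation}\label{firstbranch}
\begin{aligned}
up(x)=E_x\Big[&e^{-\int_0^{\tau_O}\psi'(u(\xi_s))ds}\,(u(1-f))(\xi_{\tau_O})\\
&+\int_0^{\tau_O}e^{-\int_0^t\psi'(u(\xi_s))ds}\Big(u\sum_jq_j(u)p^j\Big)(\xi_t)\,dt\Big].
\end{aligned}
\end{equation}
By \eqref{qgen} and the Feynman--Kac formula,
\[
up=K_O(u-uf)+G_O(\psi(u-up)-\psi(u)).
\]
Subtracting this from $u=K_Ou-G_O\psi(u)$ shows that $u(1-p)=V_O(uf)$. So both point processes have generating functional $e^{-\la\mu,V_O(uf)\ra}$.
\end{proof}

Let $I(s,t)=s\log(s/t)-s+t$, with $I(0,0)=0$. This measures the cost of changing a jump rate from $t$ to $s$.

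\begin{lemma}\label{rates}
For each $L$ there is a $C$ such that, if $\sigma=|\log(\lambda/\lambda')|\le L$, then
\[
\sum_jI(q_j(\lambda),q_j(\lambda'))\le C\sigma^2(1+\lambda).
\]
\end{lemma}

\begin{proof}
The function $I$ is nonnegative, convex and homogeneous of degree one. Also $I(s,t)\le\frac12\max(s,t)\log^2(s/t)$. Put $p_j(\lambda)=\lambda^{-1}e^{-r\lambda}(r\lambda)^j/j!$. By convexity the sum is at most
\[
I(a_2\lambda,a_2\lambda')+\int J(r)\,\pi(dr),\qquad J(r)=\sum_{j\ge2}I(p_j(\lambda),p_j(\lambda')).
\]
The first term is at most $C\sigma^2\lambda$. If $r\lambda\le1$ then $|\log(p_j(\lambda)/p_j(\lambda'))|\le Cj\sigma$, so $J(r)\le C\sigma^2r^2\lambda$. If $r\lambda>1$, add the terms $j=0,1$ to get
\[
J(r)\le I(1/\lambda,1/\lambda')+\lambda^{-1}I(r\lambda,r\lambda')\le C\sigma^2r .
\]
Now use $\min(r,r^2\lambda)\le(1+\lambda)\min(r,r^2)$.
\end{proof}

\section{The branching particle description of $X$-harmonic functions}\label{particles}

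In this section we transfer a bounded $X$-harmonic function to the backbone of the maximal solution $w$. The advantage is that a configuration has finitely many particles, so that ordinary stochastic calculus applies.

\begin{theorem}\label{repr}
Let $H$ be $X$-harmonic with $0\le H\le1$. Then there is a function $h:\CC\to[0,1]$ such that
\begin{equation}\label{Hh}
H(\mu)=\E\,h(\Pi_{w\mu}),\qquad\mu\in\CM_c(D).
\end{equation}
Each function $h_n(x_1,\dots,x_n)=h(\sum\delta_{x_i})$ is $C^2$ on $D^n$. For $\gamma\in\CC$ and $x\in D$,
\begin{equation}\label{heq}
(\tfrac12\Delta_x+\nabla\log w\cdot\nabla_x)h(\gamma+\delta_x)+\sum_jq_j(w(x))[h(\gamma+j\delta_x)-h(\gamma+\delta_x)]=0 .
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1: (existence)} For $x_i\in D_k$ let $h^k(\sum\delta_{x_i})=\E H(\sum\chi_i)$, where the $\chi_i$ are independent with laws $\N_{x_i}(X^k\in\cdot\mid X^k\ne0)$. Then $H(\mu)=\P_\mu H(X^k)=\E h^k(\Pi_{w_k\mu})$. For distinct $x_1,\dots,x_m$ and $t_i\ge0$ this reads
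\[
e^{\sum t_iw_k(x_i)}H\Big(\sum t_i\delta_{x_i}\Big)=\sum_{n_1,\dots,n_m}h^k\Big(\sum n_i\delta_{x_i}\Big)\prod_i\frac{(t_iw_k(x_i))^{n_i}}{n_i!}.
\]
So $H(\sum t_i\delta_{x_i})$ extends to an entire function of $t$. Since $w_k\to w>0$, comparing coefficients shows that $h^k$ converges pointwise to a limit $h$. Dominated convergence gives \eqref{Hh}.

{\bf Step 2: (mean value property)} Let $O\Subset D$ be a ball, $\mu\in\CM_c(O)$ and $\mu'\in\CM_c(D)$. By Lemma \ref{basic}(b) and Lemma \ref{poissonization},
\[
\E h(\Pi_{w\mu'}+\Pi_{w\mu})=\P_\mu H(\mu'+X^O)=\E h(\Pi_{w\mu'}+\Gamma^O).
\]
Here $\Gamma^O$ comes from the $w$-backbone started at $\Pi_{w\mu}$, independently of $\Pi_{w\mu'}$. Take $\mu$ and $\mu'$ finitely supported and compare coefficients again. We obtain $h(\gamma+\gamma')=\E_{\gamma'}h(\gamma+\Gamma^O)$ for every $\gamma\in\CC$ and every initial configuration $\gamma'$ in $O$.

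{\bf Step 3: (regularity)} Put $\phi(x)=h(\gamma+\delta_x)$ and $Q(x)=\sum_jq_j(w(x))h(\gamma+j\delta_x)$. Use Step 2 and condition on the first branch, as in \eqref{firstbranch}. This gives
\begin{equation}\label{wphi}
w\phi=K_O(w\phi)+G_O\big(wQ-\psi'(w)w\phi\big)\quad\text{in }O.
\end{equation}
The functions to which $K_O$ and $G_O$ are applied are bounded uniformly in $\gamma$. So $\phi$ is locally Lipschitz, uniformly in $\gamma$. Hence $h_n$ is locally Lipschitz, and locally $|h(\gamma+j\delta_x)-h(\gamma+j\delta_y)|\le Cj|x-y|$. Since $\sum jq_j$ and $\sum|q_j'|$ are locally bounded, $Q$ is locally Lipschitz jointly in $x$ and the points of $\gamma$.

By \eqref{wphi}, $\frac12\Delta(w\phi)=\psi'(w)w\phi-wQ$ in the sense of distributions. Summing over the $n$ variables, the Laplacian of $h_n\prod w(x_i)$ on $D^n$ is locally Lipschitz. So $h_n$ is $C^2$. Finally, the equation for $w\phi$ is equivalent to \eqref{heq}, because $\frac12\Delta w=\psi(w)$.
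\end{proof}

We record two consequences. The second is Dynkin's absolute continuity theorem \cite{dy04c}, in the generality that we need.

\begin{lemma}\label{conseq}
Let $\mu\in\CM_c(D)$.
\begin{enumerate}
\item[(a)] Let $H$ be bounded and $X$-harmonic. If $\Phi_\eps(x)\to x$ and $m_\eps(x)\to1$ uniformly on the support of $\mu$, then $H((\Phi_\eps)_*(m_\eps\mu))\to H(\mu)$.
\item[(b)] Let $A\in\CG_k\vee\sigma(X^D)$ for every $k$. If $\mu\ne0$ and $\P_\mu(A)=0$, then $\P_{\mu'}(A)=0$ for all $\mu'\in\CM_c(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{Hh}, the continuity of $h_n$ and $w$, and dominated convergence. For (b), apply Theorem \ref{repr} to $H(\cdot)=\P_\cdot(A)$. Since $H(\mu)=0$, each $h_n$ vanishes somewhere on $D^n$. By Step 3, $h_n\prod w(x_i)$ is a nonnegative supersolution for $\frac12\Delta-\sum\psi'(w(x_i))$ on the connected set $D^n$. So it vanishes identically, by the strong maximum principle.
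\end{proof}

{\bf Controlled systems:} We shall compare the $w$-backbone with particle systems of the following kind, adapted to some filtration. An active particle moves according to $dy=dB+b\,dt$, with independent Brownian motions $B$ for different particles. At rate $r_j$ it is replaced by $j$ active particles at its position. Here $b$ and the $r_j$ are predictable, and $\sum r_j$ is bounded. A particle may be frozen at a stopping time, after which it neither moves nor branches. We require that all positions stay in a fixed compact subset of $D$, that only finitely many particles are born, and that eventually none is active. The \emph{cost rate} of an active particle is
\[
\mathsf c=\tfrac12|b-\nabla\log w(y)|^2+\sum_jI\big(r_j,q_j(w(y))\big).
\]
The \emph{total cost} is $\E\int_0^\infty\sum_{\text{active}}\mathsf c\,dt$.

With $h$ as in Theorem \ref{repr} and $\theta>0$, put
\begin{equation}\label{Lambda}
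\Lambda=\log\big(1+(e^\theta-1)h\big).
\end{equation}
By concavity of the logarithm, $\theta h\le\Lambda\le\theta$.

\begin{lemma}\label{control}
If a controlled system starts from $\gamma_0$ and ends at $\gamma_\infty$, then
\[
\E\Lambda(\gamma_\infty)\le\Lambda(\gamma_0)+\text{\rm total cost}.
\]
\end{lemma}

\begin{proof}
Assume the total cost is finite. Single out an active particle at $y$. Let $\nabla$ and $\Delta$ act on its position, and let $\partial_j\Lambda$ be the change in $\Lambda$ when it is replaced by $j$ particles. Since $e^\Lambda$ satisfies \eqref{heq},
\[
\tfrac12\Delta\Lambda+\tfrac12|\nabla\Lambda|^2+\nabla\log w\cdot\nabla\Lambda+\sum_jq_j(e^{\partial_j\Lambda}-1)=0,
\]
where $q_j=q_j(w(y))$. By It\^o's formula, the contribution of this particle to the drift of $\Lambda(\gamma_t)$ is therefore
\[
(b-\nabla\log w)\cdot\nabla\Lambda-\tfrac12|\nabla\Lambda|^2+\sum_j\big[r_j\partial_j\Lambda-q_j(e^{\partial_j\Lambda}-1)\big].
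\]
This is at most $\mathsf c$, because $\sup_s[rs-q(e^s-1)]=I(r,q)$. So $\Lambda(\gamma_t)$ minus the accumulated cost is a local supermartingale. As $\Lambda$ is bounded, the result follows by localization.
\end{proof}

\section{Boundary values of $X$-harmonic functions}\label{boundary}

\subsection{The Fatou theorem}\label{statement}
We work in any of the following three settings. In each of them, $S_\eps$ carries measures on $\partial D$ to measures on $D$.

\begin{enumerate}
\item[(I)] $a_2>0$ and $D$ is a bounded Lipschitz domain. $S_\eps\nu$ is the image of $\nu$ under $x\mapsto x+\eps e(x)$. Here $e$ is any smooth vector field on $\R^d$ such that, for some $c_0>0$ and all small $\eps$,
\begin{equation}\label{transversal}
\ell(x+\eps e(x))\ge c_0\eps,\qquad x\in\bar D.
\end{equation}
\item[(II)] $\psi(\lambda)=c_\beta\lambda^{1+\beta}$ with $0<\beta\le1$, and $D$ is bounded with $r\bar D\subset D$ for all $0<r<1$. $S_\eps\nu$ is $(1-\eps)^{2/\beta}$ times the image of $\nu$ under $x\mapsto(1-\eps)x$.
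\item[(III)] $\psi$ is any mechanism satisfying \eqref{KO}, and $D=\{x_d>\varphi(x_1,\dots,x_{d-1})\}$ with $\varphi$ continuous. $S_\eps\nu$ is the translate of $\nu$ by $(0,\dots,0,\eps)$.
\end{enumerate}

A field satisfying \eqref{transversal} always exists. Cover $\partial D$ by finitely many charts in which $D$ lies above a Lipschitz graph, in direction $e_i$ say. Take $e=\sum\vartheta_ie_i$ for a partition of unity $(\vartheta_i)$ near $\partial D$. For $x$ near $\partial D$, make the moves $\eps\vartheta_i(x)e_i$ one after another. None of them decreases $\ell$, and one of them makes it at least a constant times $\eps$.

\begin{theorem}\label{fatou}
Assume (I), (II) or (III).
\begin{enumerate}
\item[(a)] For each bounded $X$-harmonic function $H$ there is a bounded measurable $F$ such that, for all $\mu\in\CM_c(D)$,
\[
H(\mu)=\P_\mu F(X^D),\qquad\lim_{\eps\to0}\P_\mu\big|H(S_\eps X^D)-F(X^D)\big|=0,
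\]
and $H(X^k)\to F(X^D)$, $\P_\mu$-a.s.
\item[(b)] For all $\mu\in\CM_c(D)$, the $\sigma$-fields $\CT$ and $\sigma(X^D)$ agree up to $\P_\mu$-null sets.
\end{enumerate}
\end{theorem}

Conversely, $\P_\mu F(X^D)$ is $X$-harmonic for any bounded $F\ge0$, and it determines $F$ almost everywhere by Lemma \ref{basic}(a). So (a) describes all the bounded $X$-harmonic functions. The theorem will follow from this Harnack inequality.

\begin{theorem}\label{harnack}
Assume (I), (II) or (III). Then $S_\eps X^D\in\CM_c(D)$ a.s., and there is a constant $C$ with the following property. For every $X$-harmonic $H$ with $0\le H\le1$, every $\mu\in\CM_c(D)$ and every $\theta>0$,
\begin{equation}\label{harn}
\theta\,\limsup_{\eps\to0}\P_\mu H(S_\eps X^D)\le\log\big(1+(e^\theta-1)H(\mu)\big)+C|\mu| .
\end{equation}
\end{theorem}

The essential point is that $C$ does not depend on how close the support of $\mu$ is to $\partial D$.

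\begin{proof}[Proof of Theorem \ref{fatou}, given Theorem \ref{harnack}]
Assume $0\le H\le1$ and put $Z=\limsup H(X^k)$. By martingale convergence, $H(X^k)\to Z$ a.s.\ and $H(\nu)=\P_\nu Z$ for every $\nu\in\CM_c(D)$. For $c\in[0,1]$ the function $H_c(\nu)=\P_\nu|Z-c|$ is $X$-harmonic, and $|H-c|\le H_c\le1$. Apply \eqref{harn} to $H_c$ with $c=H(\nu)$, and use $\log(1+s)\le s$. This gives
\[
\limsup_{\eps\to0}\P_\nu\big|H(S_\eps X^D)-H(\nu)\big|\le\frac{e^\theta}{\theta}\,\P_\nu|Z-H(\nu)|+\frac{C|\nu|}{\theta}.
\]
Take $\nu=X^k$ and integrate with respect to $\P_\mu$. Use the Markov property, the reverse Fatou lemma, and $\P_\mu|X^k|\le|\mu|$. We get
\[
\limsup_{\eps\to0}\P_\mu\big|H(S_\eps X^D)-Z\big|\le\Big(1+\frac{e^\theta}{\theta}\Big)\P_\mu|Z-H(X^k)|+\frac{C|\mu|}{\theta}.
\]
Let $k\to\infty$ and then $\theta\to\infty$. It follows that $H(S_\eps X^D)\to Z$ in $L^1(\P_\mu)$.

So for one fixed $\mu\ne0$ there is a measurable $F$ with values in $[0,1]$ such that $Z=F(X^D)$, $\P_\mu$-a.s. By Lemma \ref{conseq}(b) the same identity holds for every $\mu$. This proves (a).

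For (b), let $A\in\CT$ and apply (a) to $H(\mu)=\P_\mu(A)$. Here $H(X^k)\to1_A$ a.s., so $1_A=F(X^D)$ a.s. The opposite inclusion is Lemma \ref{basic}(a).
\end{proof}

\subsection{Stable branching and epigraphs}\label{symmetric}

\begin{proof}[Proof of Theorem \ref{harnack} under (II) or (III)]
We claim that
\begin{equation}\label{exact}
\P_\mu H(S_\eps X^D)=H(S_\eps\mu).
\end{equation}
Given this, the right side tends to $H(\mu)$ by Lemma \ref{conseq}(a). Then \eqref{harn} holds with $C=0$, by concavity of the logarithm.

Under (II) put $r=1-\eps$. By Brownian scaling in \eqref{inteq},
\[
r^{2/\beta}(V_{rD}f)(rx)=V_D\big(r^{2/\beta}f(r\,\cdot)\big)(x).
\]
So the law of $S_\eps X^D$ under $\P_\mu$ is that of $X^{rD}$ under $\P_{S_\eps\mu}$. Since $rD\Subset D$, \eqref{exact} follows from \eqref{mvp}.

Under (III), the law of $S_\eps X^D$ under $\P_\mu$ is that of $X^{D'}$ under $\P_{S_\eps\mu}$, where $D'=D+(0,\dots,0,\eps)$. Let $B_R$ be the ball of radius $R$ about the origin, and let $O_R=D'\cap B_R$. Then $O_R\Subset D$. By the Markov property, $X^{D'}=X^{O_R}$ unless $X^{O_R}$ charges $\partial B_R$. By \eqref{KObound},
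\[
V_{O_R}(\lambda1_{\partial B_R})(x)\le V_{B_R}\lambda(x)\le\omega(R-|x|)\qquad\text{for all }\lambda .
\]
So the probability that $X^{O_R}$ charges $\partial B_R$ tends to $0$ as $R\to\infty$. Thus $X^{D'}$ has compact support, and \eqref{exact} follows by letting $R\to\infty$ in \eqref{mvp} for $O_R$.
\end{proof}

\subsection{Lipschitz domains}\label{lipschitz}
Assume (I). In this section the constants $c,C>0$ depend only on $D$, $\psi$ and $e$. We write $f\asymp g$ if $cg\le f\le Cg$. Note that $\ell$ is bounded, and that
\[
a_2\lambda^2\le\psi(\lambda)\le C(\lambda+\lambda^2),\qquad0\le\psi'(\lambda)\le C(1+\lambda).
\]
Fix $H$ and $\theta$ as in Theorem \ref{harnack}, and let $h$ and $\Lambda$ be as in Theorem \ref{repr} and \eqref{Lambda}. The proof uses four lemmas.

\begin{lemma}\label{west}
We have $w\asymp\ell^{-2}$, $|\nabla w|\le C\ell^{-3}$ and $|\nabla^2w|\le C\ell^{-4}$.

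Suppose a controlled particle at $y$ has drift $b$ and rates $r_j=q_j(\lambda)$. If $x\in D$ satisfies $|y-x|\le\ell(x)/4$ and $\frac12\le\lambda/w(x)\le2$, then
\begin{equation}\label{costbound}
\mathsf c\le C\Big(|b-\nabla\log w(x)|^2+\frac{|\lambda/w(x)-1|^2}{\ell(x)^2}+\frac{|y-x|^2}{\ell(x)^4}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $w$ is \eqref{KObound}. By the Feynman--Kac formula,
\[
w(x)\ge V_D\lambda(x)\ge\lambda E_xe^{-\tau_D\psi(\lambda)/\lambda}\qquad\text{for every }\lambda>0.
\]
By the exterior cone condition, $\tau_D\le\ell(x)^2$ with probability at least $c$. Taking $\lambda=\ell(x)^{-2}$ gives the lower bound. The derivative bounds are interior elliptic estimates on $B(x,\ell(x)/2)$, first for $\nabla w$ and then for $\nabla^2w$.

It follows that $|\nabla\log w|\le C/\ell$ and $|\nabla^2\log w|\le C/\ell^2$. Together with Lemma \ref{rates}, this gives \eqref{costbound}.
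\end{proof}

The next lemma compares nearby configurations. What matters is that the error is quadratic in the displacements.

\begin{lemma}\label{twoconf}
If $|y_i-x_i|\le\ell(x_i)/10$ for $1\le i\le n$, then
\[
\theta h\Big(\sum\delta_{x_i}\Big)\le\Lambda\Big(\sum\delta_{y_i}\Big)+C\sum_i\frac{|y_i-x_i|^2}{\ell(x_i)^2}.
\]
\end{lemma}

\begin{proof}
For each $i$, run an independent $w$-backbone from $x_i$ in the ball $B(x_i,R)$, where $R=\ell(x_i)/2$. Put $f(x)=1-|x-x_i|^2/R^2$ and $K=13+2d$. Along each line of descent $\xi$ define
\[
\chi_t=1-KR^{-2}\int_0^tf(\xi_s)^{-2}\,ds .
\]
Let $T$ be the first time that $\chi$ vanishes or $\xi$ leaves the ball.

We have $\frac12\Delta f^{-2}\le(12+2d)R^{-2}f^{-4}$. So under $E_{x_i}$, before time $T$, the nonnegative process $\chi_tf(\xi_t)^{-2}$ has drift at most $-R^{-2}f(\xi_t)^{-4}$. Hence
\begin{equation}\label{cutoff}
E_{x_i}\int_0^Tf(\xi_t)^{-4}\,dt\le R^2 .
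\end{equation}
Moreover $\chi_T=0$ a.s., since otherwise this nonnegative supermartingale would tend to infinity. By absolute continuity, $\chi_T=0$ along every line of the backbone.

Consider the controlled system with positions $y=\xi+\chi\,(y_i-x_i)$, frozen at time $T$. It starts from $\sum\delta_{y_i}$. It ends at the same configuration $\gamma_\infty$ as the stopped backbones, which start from $\sum\delta_{x_i}$. By \eqref{heq} and It\^o's formula, $h$ of the stopped backbones is a bounded martingale. So
\[
\theta h\Big(\sum\delta_{x_i}\Big)=\theta\,\E h(\gamma_\infty)\le\E\Lambda(\gamma_\infty).
\]
The drift of $y$ is $\nabla\log w(\xi)+\dot\chi\,(y_i-x_i)$, and its rates are $q_j(w(\xi))$. By \eqref{costbound} with $x=\xi$, the cost rate is at most $C|y_i-x_i|^2R^{-4}f(\xi)^{-4}$. Since $w\asymp w(x_i)$ on the ball, \eqref{mto} and \eqref{cutoff} bound the total cost of the $i$th family by $C|y_i-x_i|^2/R^2$. Now apply Lemma \ref{control}.
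\end{proof}

Fix a small $\eps>0$ and put
\[
\Phi(x)=x+\eps e(x),\qquad W=w\circ\Phi,\qquad\rho=W^{-1/2}.
\]
These functions are smooth near $\bar D$. By \eqref{transversal} and Lemma \ref{west}, we have on $\bar D$ that
\begin{equation}\label{rho}
\rho\asymp\ell\circ\Phi,\qquad c\eps\le\rho\le C,\qquad|\nabla\rho|\le C,\qquad|\nabla^2\rho|\le C/\rho,
\end{equation}
and, by the chain rule,
\begin{equation}\label{Weq}
|\tfrac12\Delta W-\psi(W)|\le C\eps W^2 .
\end{equation}
Let $u=V_DW$ be the solution of \eqref{pde} with the same boundary values as $W$.

\begin{lemma}\label{uW}
For $\eps$ small enough, $|u-W|\le C\eps W$. For all $x\in D$,
\begin{equation}\label{occupation}
E_x\int_0^{\tau_D}\rho(\xi_t)^{-4}\,dt\le C\eps^{-2},\qquad
E_x\int_0^{\tau_D}\Big(u\,\Big|\nabla\log\frac uW\Big|^2\Big)(\xi_t)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(\lambda)-a_2\lambda^2$ is convex and vanishes at $0$. So for $0<s<1$,
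\begin{align*}
\psi((1+s)\lambda)-(1+s)\psi(\lambda)&\ge a_2s(1+s)\lambda^2,\\
(1-s)\psi(\lambda)-\psi((1-s)\lambda)&\ge a_2s(1-s)\lambda^2 .
\end{align*}
Take $s$ to be a large constant times $\eps$. By \eqref{Weq}, $(1+s)W$ is then a supersolution of \eqref{pde} and $(1-s)W$ is a subsolution. The comparison principle gives the first claim. In particular $u\asymp\rho^{-2}$.

By \eqref{inteq}, $a_2G_D(u^2)\le\sup W\le C\eps^{-2}$. This is the first bound in \eqref{occupation}.

Let $v=u-W$. Then $|v|\le C\eps\rho^{-2}$, and $|\Delta v|\le C\eps\rho^{-4}$ by \eqref{Weq}. So by \eqref{rho},
\begin{align*}
\tfrac12\Delta(\rho^2v^2)&=\rho^2|\nabla v|^2+\rho^2v\Delta v+4\rho v\,\nabla\rho\cdot\nabla v+\tfrac12v^2\Delta(\rho^2)\\
&\ge\tfrac12\rho^2|\nabla v|^2-C\eps^2\rho^{-4}.
\end{align*}
The function $\rho^2v^2$ is continuous on $\bar D$ and vanishes on $\partial D$. Apply Dynkin's formula in $D_k$ and let $k\to\infty$. This gives
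\[
G_D(\rho^2|\nabla v|^2)\le C\eps^2G_D(\rho^{-4})\le C.
\]
Finally $\nabla\log(u/W)=\nabla v/u-v\nabla W/(uW)$, so that
\[
u|\nabla\log(u/W)|^2\le C\rho^2|\nabla v|^2+C\eps^2\rho^{-4}.\qedhere
\]
\end{proof}

We would like to regard the image of the $u$-backbone under $\Phi$ as a controlled system. This is not possible, because $\Phi(\xi)$ does not have the quadratic variation of a Brownian motion. So we replace $e(\xi_t)$ by a differentiable process $\eta_t$ that follows it closely. For a constant $M$ and a continuous path $\xi$ in $\bar D$, define $\eta$, $z$ and $s$ by
\[
\eta_0=e(\xi_0),\qquad\dot\eta_t=-\frac{Mz_t}{\rho(\xi_t)^2},\qquad z_t=\eta_t-e(\xi_t),\qquad s_t=\frac{|z_t|}{\rho(\xi_t)} .
\]
Choose $\kappa>0$, independent of $\eps$, with $\kappa\rho\le(\ell\circ\Phi)/10$. Let
\[
T=\tau_D\wedge\inf\{t:\eps s_t\ge\kappa\}.
\]

\begin{lemma}\label{tracking}
One can choose $M$, independent of $\eps$, so that for $n=1,2$ and all $x\in D$,
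\[
E_x\big[\rho(\xi_T)^{-2}s_T^{2n}\big]+E_x\int_0^T\rho(\xi_t)^{-4}s_t^{2n}\,dt\le C\eps^{-2}.
\]
\end{lemma}

\begin{proof}
Under $E_x$ we have $dz=-M\rho^{-2}z\,dt-\nabla e\,d\xi-\frac12\Delta e\,dt$. Apply It\^o's formula to $\rho^{-2}s^{2n}=\rho^{-2-2n}|z|^{2n}$. By \eqref{rho}, its drift is at most
\[
\rho^{-4}\big[-2nMs^{2n}+C(s^{2n}+s^{2n-1}+s^{2n-2})\big],
\]
with $C$ independent of $M$. For $M$ large this is at most $\rho^{-4}(C'-s^{2n})$. For fixed $\eps$, all coefficients are bounded up to time $T$. Since $s_0=0$, the result follows from \eqref{occupation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack} under (I)]
By \eqref{transversal}, $S_\eps X^D=\Phi_*X^D$ has compact support in $D$.

{\bf Step 1: (the backbone)} Run the $u$-backbone in $D$ from $\Pi_{u\mu}$. Since $u=w\circ\Phi$ on $\partial D$, Lemma \ref{poissonization} shows that $\Phi_*\Gamma^D$ has the law of $\Pi_{w\,\Phi_*X^D}$. So by \eqref{Hh},
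\begin{equation}\label{step1}
\P_\mu H(S_\eps X^D)=\E h(\Phi_*\Gamma^D).
\end{equation}
Define $\eta$, $z$, $s$ and $T$ along each line of descent. When \eqref{mto} is averaged over the initial configuration, the factor $1/u(x)$ is replaced by integration against $\mu(dx)$. We use this three times below, together with $u\asymp\rho^{-2}$.

{\bf Step 2: (the controlled system)} Give each particle the new position
\[
y=\xi+\eps\eta=\Phi(\xi)+\eps z,
\]
and freeze it at time $T$. Up to that time,
\begin{equation}\label{close}
|y-\Phi(\xi)|=\eps s\rho(\xi)\le\ell(\Phi(\xi))/10 .
\end{equation}
So $y$ stays in a compact subset of $D$. Given its initial configuration $\Phi_*\Pi_{u\mu}$, this is a controlled system, with rates $q_j(u(\xi))$ and drift $b=\nabla\log u(\xi)+\eps\dot\eta$.

Now $|\eps\dot\eta|=M\eps s/\rho$ and $|\nabla\log W-(\nabla\log w)\circ\Phi|\le C\eps/\rho$. Apply \eqref{costbound} with $x=\Phi(\xi)$ and $\lambda=u(\xi)$. Using Lemma \ref{uW}, we find that
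\[
\mathsf c\le C\Big|\nabla\log\frac uW\Big|^2+\frac{C\eps^2(1+s^2)}{\rho^2}.
\]
By \eqref{mto}, \eqref{occupation} and Lemma \ref{tracking}, the total cost is at most $C|\mu|$. Let $\gamma'=\sum\delta_{y_T}$ be the final configuration. Lemma \ref{control}, Jensen's inequality and \eqref{Hh} give
\begin{equation}\label{step2}
\E\Lambda(\gamma')\le\E\Lambda(\Phi_*\Pi_{u\mu})+C|\mu|\le\log\big(1+(e^\theta-1)H(\mu_\eps)\big)+C|\mu|,
\end{equation}
where $\mu_\eps=\Phi_*((u/W)\mu)$.

{\bf Step 3: (removing the lag)} Let $\gamma=\sum\delta_{\Phi(\xi_T)}$, the sum being over the same stopped particles. By \eqref{close} we may apply Lemma \ref{twoconf} to $\gamma$ and $\gamma'$. By \eqref{mto} and Lemma \ref{tracking} with $n=1$,
\begin{equation}\label{step3}
\theta\,\E h(\gamma)\le\E\Lambda(\gamma')+C\eps^2\,\E\sum s_T^2\le\E\Lambda(\gamma')+C|\mu| .
\end{equation}
Moreover $\gamma=\Phi_*\Gamma^D$ unless some line is stopped with $\eps s_T=\kappa$. By \eqref{mto} and Lemma \ref{tracking} with $n=2$, the probability of this is at most
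\[
(\eps/\kappa)^4\,\E\sum s_T^4\le C\eps^2|\mu| .
\]
Combining this with \eqref{step1}, \eqref{step2} and \eqref{step3}, we obtain
\[
\theta\,\P_\mu H(S_\eps X^D)\le\log\big(1+(e^\theta-1)H(\mu_\eps)\big)+C(1+\theta\eps^2)|\mu| .
\]
By Lemmas \ref{uW} and \ref{conseq}(a), $H(\mu_\eps)\to H(\mu)$ as $\eps\to0$. This proves \eqref{harn}.
\end{proof}

\subsection{Conditioning on the exit measure}\label{conditioning}
We first note what Theorem \ref{fatou} says about unbounded functions, and about the equation \eqref{pde}.

\begin{corollary}\label{cor}
Assume (I), (II) or (III).
\begin{enumerate}
\item[(a)] Every $X$-harmonic function can be written as $H(\mu)=\P_\mu F(X^D)+H_0(\mu)$. Here $H(X^k)\to F(X^D)$ a.s., and $H_0$ is $X$-harmonic with $H_0(X^k)\to0$ a.s.
\item[(b)] Let $u\ge0$ be any solution of \eqref{pde} in $D$. Then $\la S_\eps X^D,u\ra$ converges in probability to some $F(X^D)\in[0,\infty]$, and $u(x)=-\log\P_{\delta_x}e^{-F(X^D)}$.
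\end{enumerate}
\end{corollary}

\begin{proof}
The nonnegative martingale $H(X^k)$ has a $\CT$-measurable limit. By Theorem \ref{fatou}(b) and Lemma \ref{conseq}(b) this limit is $F(X^D)$, with $F$ independent of $\mu$. Fatou's lemma gives $H_0\ge0$, and (a) follows. For (b), apply Theorem \ref{fatou}(a) to $e^{-\la\mu,u\ra}$.
\end{proof}

Now fix a nonzero $\mu_0\in\CM_c(D)$ and write $\P=\P_{\mu_0}$. Let $R$ be the law of $X^D$ under $\P$, and let $\P^\nu$ be a regular conditional law of $(X^k)$ given $X^D=\nu$. By Lemma \ref{conseq}(b), applied to $D$ and to $D_k$, the densities
\[
H^\nu(\mu)=\frac{\P_\mu(X^D\in d\nu)}{\P(X^D\in d\nu)},\qquad H_k^\nu(\mu)=\frac{\P_\mu(X^k\in d\nu)}{\P(X^k\in d\nu)}
\]
exist. The $H^\nu_k$ are the Martin kernels of \cite{dy06}. Theorem 2 of \cite{ss1} gives a jointly measurable version of $H^\nu(\mu)$ which satisfies \eqref{mvp}, with $\infty$ allowed as a value. It is stated for binary branching, but its proof uses only the Markov property and absolute continuity. Part (c) below applies to any such version.

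\begin{theorem}\label{extreme}
Assume (I), (II) or (III).
\begin{enumerate}
\item[(a)] For each $\mu$, $H_k^{X^k}(\mu)\to H^{X^D}(\mu)$, both $\P$-a.s.\ and in $L^1(\P)$.
\item[(b)] For $R$-a.e.\ $\nu$, the tail $\sigma$-field $\CT$ is trivial under $\P^\nu$.
\item[(c)] For $R$-a.e.\ $\nu$, $H^\nu$ is extreme. That is, any measurable $H$ satisfying \eqref{mvp} and $0\le H\le H^\nu$ is a constant multiple of $H^\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By the Markov property, $H_k^{X^k}(\mu)$ is the density of $\P_\mu$ with respect to $\P$ on $\CG_k$. This reverse martingale converges to the density on $\CT$, which is $H^{X^D}(\mu)$ by Theorem \ref{fatou}(b).

(b) Let $A$ range over a countable algebra generating $\bigvee\CF_k$. By Theorem \ref{fatou}(b), $\P(A\mid\CG_k)\to\P(A\mid X^D)$ a.s. Since $X^D$ is $\CG_k$-measurable up to null sets, a fixed version of $\P(A\mid\CG_k)$ is also a version of $\P^\nu(A\mid\CG_k)$ for $R$-a.e.\ $\nu$. So for $R$-a.e.\ $\nu$ we have $\P^\nu(A\mid\CT)=\P^\nu(A)$ for all such $A$. Thus $\CT$ is independent of itself under $\P^\nu$.

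(c) By the Markov property, for $R$-a.e.\ $\nu$ and all $k$, $\P^\nu$ has density $H^\nu(X^k)$ with respect to $\P$ on $\CF_k$. Fix such a $\nu$ for which (b) holds. Then $H(X^k)/H^\nu(X^k)$ is a bounded $\P^\nu$-martingale. Its limit is $\CT$-measurable, so it equals a constant $c$. Therefore $H(X^k)=cH^\nu(X^k)$, $\P$-a.s. By Lemma \ref{conseq}(b) in $D_k$, this holds $\P_\mu$-a.s.\ for every $\mu\in\CM_c(D_k)$. Taking expectations gives $H(\mu)=cH^\nu(\mu)$.
\end{proof}

\subsection{Other domains}\label{other}
When $a_2=0$, the backbone has too many particles near $\partial D$ for the argument of Section \ref{lipschitz}. In the stable case the cost estimate would be of order $\eps^{2-2/\beta}$, which blows up. We do not know whether Theorem \ref{fatou}(b) holds for such $\psi$ in every Lipschitz domain. The next result shows that exceptions must be rare.

\begin{theorem}\label{generic}
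Let $\psi$ satisfy \eqref{KO}. Let $(O_t)_{0\le t\le1}$ be bounded domains with $O_s\Subset O_t$ for $s<t$, and $O_t=\bigcup_{s<t}O_s$ for $t>0$. Then for all but countably many $t$, the following hold in $D=O_t$: the conclusion of Theorem \ref{fatou}(b), the representation $H(\mu)=\P_\mu F(X^D)$ of bounded $X$-harmonic functions, and the conclusions of Theorem \ref{extreme}.
\end{theorem}

\begin{proof}
Fix a nonzero $\mu\in\CM_c(O_0)$. For $t>0$ let $L_t$ be the space of variables in $L^2(\P_\mu)$ which are measurable with respect to $\sigma(X^{O_s},s\ge t)$. By Lemma \ref{basic}(a), all these spaces lie in the separable space generated by $X^{O_s}$, $s$ rational. They decrease in $t$, so the spaces $(\bigcap_{s<t}L_s)\ominus L_t$ are mutually orthogonal. Hence $\bigcap_{s<t}L_s=L_t$ for all but countably many $t$.

Fix such a $t$, and exhaust $D=O_t$ by members of the family. A bounded $\CT$-measurable $Z$ lies in $\bigcap_{s<t}L_s=L_t$. It is also measurable with respect to $\sigma(X^O,O\subset D)$. So the Markov property gives $Z=\P_\mu(Z\mid X^D)$ a.s. Lemma \ref{conseq}(b) extends this representation of $Z$ to all initial measures. Taking $Z=\limsup H(X^k)$ represents any bounded $X$-harmonic $H$, and this gives Theorem \ref{fatou}(b) for any exhaustion. The proof of Theorem \ref{extreme} used nothing more.
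\end{proof}

Some hypothesis on the domain is needed, even for binary branching.

\begin{example}
Let $\psi(\lambda)=\lambda^2$, let $d=2$ or $3$, and let $D=B\setminus\{0\}$, where $B$ is the unit ball. Then $\CT$ is strictly larger than $\sigma(X^D)$.
\end{example}

Indeed, $(4-d)|x|^{-2}$ solves \eqref{pde}, so $w$ is unbounded near $0$. Brownian motion does not hit $0$, so $\lim_\lambda V_D\lambda=\lim_\lambda V_B\lambda$, and this is bounded near $0$. Thus for $x$ near $0$, the tail event $\{X^k=0\text{ for some }k\}$ has $\P_{\delta_x}$-probability $e^{-w(x)}$, which lies strictly between $0$ and $\P_{\delta_x}(X^D=0)$. Up to a null set this event is contained in $\{X^D=0\}$, which is an atom of $\sigma(X^D)$. So it is not determined by $X^D$.

\begin{thebibliography}{99}

\bibitem{atw} Arnaudon, M., Thalmaier, A. and Wang, F.-Y. (2006) {\sl Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below.} Bull. Sci. Math. 130, 223--233.

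\bibitem{as} Athreya, S. R. and Salisbury, T. S. (2011) {\sl Blowup and conditionings of $\psi$-super Brownian exit measures.} arXiv:1103.1839.

\bibitem{bkm} Berestycki, J., Kyprianou, A. E. and Murillo-Salas, A. (2011) {\sl The prolific backbone for supercritical superprocesses.} Stochastic Process. Appl. 121, 1315--1331.

\bibitem{dy02} Dynkin, E. B. (2002) {\sl Diffusions, Superdiffusions and Partial Differential Equations.} Amer. Math. Soc., Providence, R.I.

\bibitem{dy04a} Dynkin, E. B. (2004) {\sl Harmonic functions and exit boundary of superdiffusion.} J. Funct. Anal. 206, 33--68.

\bibitem{dy04b} Dynkin, E. B. (2004) {\sl Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations.} University Lecture Series 34, Amer. Math. Soc., Providence, R.I.

\bibitem{dy04c} Dynkin, E. B. (2004) {\sl Absolute continuity results for superdiffusions with applications to differential equations.} C. R. Acad. Sci. Paris, Ser. I 338, 605--610.

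\bibitem{dy06} Dynkin, E. B. (2006) {\sl On extreme $X$-harmonic functions.} Math. Res. Lett. 13, 59--69.

\bibitem{eo} Evans, S. N. and O'Connell, N. (1994) {\sl Weighted occupation time for branching particle systems and a representation for the supercritical superprocess.} Canad. Math. Bull. 37, 187--196.

\bibitem{keller} Keller, J. B. (1957) {\sl On solutions of $\Delta u=f(u)$.} Comm. Pure Appl. Math. 10, 503--510.

\bibitem{osserman} Osserman, R. (1957) {\sl On the inequality $\Delta u\ge f(u)$.} Pacific J. Math. 7, 1641--1647.

\bibitem{ss1} Salisbury, T. S. and Sezer, A. D. (2013) {\sl Conditioning super-Brownian motion on its boundary statistics, and fragmentation.} Ann. Probab. 41, 3617--3657.

\bibitem{ss2} Salisbury, T. S. and Sezer, A. D. (2012) {\sl Moment densities of super-Brownian motion, and a Harnack estimate for a class of $X$-harmonic functions.} arXiv:1206.6789.

\bibitem{sv1} Salisbury, T. S. and Verzani, J. (1999) {\sl On the conditioned exit measures of super Brownian motion.} Probab. Theory Related Fields 115, 237--285.

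\bibitem{sv2} Salisbury, T. S. and Verzani, J. (2000) {\sl Non-degenerate conditionings of the exit measures of super-Brownian motion.} Stochastic Process. Appl. 87, 25--52.

\bibitem{sezer} Sezer, A. D. (2013) {\sl Exit densities of super-Brownian motion as extreme $X$-harmonic functions.} Preprint, arXiv:1305.1351.

\bibitem{tw} Thalmaier, A. and Wang, F.-Y. (1998) {\sl Gradient estimates for harmonic functions on regular domains in Riemannian manifolds.} J. Funct. Anal. 155, 109--124.

\bibitem{verzani} Verzani, J. (2008) {\sl A class of extreme $X$-harmonic functions.} Commun. Stoch. Anal. 2, 335--355.

\bibitem{wang} Wang, F.-Y. (2010) {\sl Coupling and applications.} arXiv:1012.5687.

\end{thebibliography}
\end{document}
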